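\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\def\p{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\Pic{\operatorname{Pic}}
\numberwithin{equation}{section}

\begin{document}

\title[Divisors of rational cubic fourfolds containing a plane]{Uniruledness and Kodaira dimension of Hassett's divisors of rational cubic fourfolds containing a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic fourfolds containing a plane whose quadric fibration has a rational section form divisors $\mathcal S_\delta\subset\mathcal C_8$, indexed by the integers $\delta\geq21$ with $\delta\equiv5\pmod 8$. We decide whether $\mathcal S_\delta$ is uniruled for every $\delta$ except $197$, $205$ and $221$. It is uniruled for all $\delta\leq181$, it is not uniruled for $\delta=189$, $\delta=213$ and $\delta\geq229$, and it is of general type for $\delta=237$ and $\delta\geq261$. We also prove that $\mathcal S_{85}$ and $\mathcal S_{101}$ are unirational. The same statements hold for the corresponding divisors $\mathcal K_\delta$ of K3 surfaces of degree $2$.
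\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal C_8$ be the moduli space of smooth complex cubic fourfolds $X$ containing a plane $P$. Projection from $P$ fibres $X$ in quadric surfaces, and $X$ is rational when this fibration has a rational section. Hassett \cite{Has} showed that sections exist along countably many irreducible divisors $\mathcal S_\delta\subset\mathcal C_8$. Here $\delta\equiv5\pmod8$ is the discriminant of the rank-three lattice of algebraic $2$-cycles on a very general member. Every such $\delta\geq21$ occurs, by \cite[Corollary 8.14]{YY}. The double planes branched over the discriminant sextics of the fibrations describe a Noether--Lefschetz divisor $\mathcal K_\delta$ in the moduli space of K3 surfaces of degree $2$; see also \cite{GvG}.

Russo and Staglian\`o \cite{RS} proved that $\mathcal S_\delta$ and $\mathcal K_\delta$ are unirational for $\delta\leq69$, and their Remark 4.4 adds $\delta=77$. They construct unirational families of sections and count parameters with the help of a computer. They also suggest that $\mathcal S_\delta$ may cease to be uniruled for large $\delta$, which would obstruct such constructions. We show that this happens, and we find the first value at which it does.

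\begin{mainthm}
Let $\delta\geq21$ and $\delta\equiv5\pmod8$. The following hold for both $\mathcal S_\delta$ and $\mathcal K_\delta$.
\begin{enumerate}
\item[{\rm(1)}] They are uniruled for every $\delta\leq181$. For $\delta=85$ and $\delta=101$ they are unirational.
\item[{\rm(2)}] They have positive geometric genus, and hence are not uniruled, for $\delta=189$, for $\delta=213$ and for every $\delta\geq229$.
\item[{\rm(3)}] They are of general type for $\delta=237$ and for every $\delta\geq261$.
\end{enumerate}
In particular, $189$ is the smallest $\delta$ for which $\mathcal S_\delta$ is not uniruled.
\end{mainthm}

For $\delta$ as in (2), the method of \cite{RS} therefore cannot succeed with any unirational family of sections. The theorem falls short of a complete classification. We do not decide uniruledness for $\delta=197,205,221$, nor unirationality for the other new values in (1), and we do not compute the Kodaira dimension for $\delta=189,213,229,245,253$.

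The proof of uniruledness is indirect. Both divisors are birational to a modular variety $\F_\delta$. Certain divisors $Z\subset\F_\delta$ are swept out by anticanonical pencils on Fano threefolds of genus $12$ whose base curve has three components. We show that a pluricanonical form must vanish along $Z$ to higher order than along any other branch of a Noether--Lefschetz divisor met by these pencils (Proposition \ref{key}). We then arrange for the pencils to meet a second branch of $Z$ itself, which is a contradiction. For $\delta=173$ we combine the vanishing along four such divisors with a computation of degrees. No computer calculation is needed, except that the cases $\delta\leq69$ are quoted from \cite{RS}.

The Fano threefolds are supplied by theorems of Mukai \cite{Muk} and Beauville \cite{Bea}. The use of degrees with respect to the Hodge class to prove uniruledness comes from \cite{GH,BBFW}. Our two unirational parametrizations use curves on Mukai models, in the manner of \cite{HS}. Parts (2) and (3) follow the quasi-pullback method of Gritsenko, Hulek and Sankaran \cite{GHS}. It was applied to special cubic fourfolds in \cite{TVA}, and to elliptic K3 surfaces of Picard rank two by Fortuna and Mezzedimi \cite{FM}, who also obtain their embeddings from vectors in a hyperbolic lattice.

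Section \ref{prelim} introduces $\F_\delta$ and recalls Mukai's models. Section \ref{pencils} proves the inequality between vanishing orders, and Section \ref{surfaces} constructs the surfaces to which it is applied. Part (1) is proved in Section \ref{uniruled}, and parts (2) and (3) in Section \ref{cusp}. The numerical data are collected in Section \ref{tables}.

\section{Preliminaries}\label{prelim}

\subsection{Lattices and period domains}

Let $\Lambda$ be the K3 lattice. By \cite{Nik}, an even hyperbolic lattice $N$ of rank at most $4$ has a primitive embedding in $\Lambda$, unique up to isometry. The complement $N^\perp$ splits off two hyperbolic planes, and it is determined by its signature and discriminant form. Let $\D_N$ be one of the two components of
\[
\{[z]\in\p(N^\perp\otimes\C): z^2=0,\ z\cdot\bar z>0\},
\]
and let $\lambda$ be its tautological line bundle. If $N\subset M$, we choose the components so that $\D_M\subset\D_N$. The isometries of $\Lambda$ that fix $N$ pointwise and preserve $\D_N$ form the group $G_N=\widetilde{\rm O}^+(N^\perp)$.

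For odd $\delta$, let $q_\delta$ be the discriminant form on $\Z/\delta$ with a generator of square $2/\delta$ modulo $2\Z$. Suppose that an even lattice of determinant $\pm\delta$ has a dual vector of square $2/\delta$ or $8/\delta$ modulo $2\Z$. This vector has order $\delta$ in the discriminant group, so the discriminant form is $q_\delta$.

An even lattice $N$ of rank two and determinant $-\delta$ will be called \emph{of type $\delta$} if it represents $2$ or if $\delta$ is prime. Then $N^\perp$ has discriminant form $q_\delta$. Indeed, if $D\in N$ and $D^2=2$, a generator of $D^\perp\cap N^*$ has square $-2/\delta$. If $\delta$ is prime, the signature determines the discriminant form by Milgram's formula. Hence
\[
T_\delta=N^\perp\qquad\text{and}\qquad\F_\delta=G_N\backslash\D_N
\]
depend only on $\delta$. The variety $\F_\delta$ has dimension $18$.

\subsection{The divisors $\mathcal S_\delta$ and $\mathcal K_\delta$}

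\begin{lem}\label{birational}
For $\delta>21$, both $\mathcal S_\delta$ and $\mathcal K_\delta$ are birational to $\F_\delta$.
\end{lem}

\begin{proof}
Let $A$ be the lattice of algebraic $2$-cycles of a very general $[X]\in\mathcal S_\delta$, and let $h$ be the hyperplane class. A generator $u$ of $\langle h^2,P\rangle^\perp\cap A^*$ has square $8/\delta$. It is the projection of a class in the primitive cohomology of $X$, which is an even lattice. Hence $A^\perp(-1)$ has discriminant form $q_\delta$ and is isometric to $T_\delta$. Elements of $\widetilde{\rm O}^+(T_\delta)$ extend by the identity on $A$, so the Torelli theorem \cite{Voi} gives a dominant map $\F_\delta\dashrightarrow\mathcal S_\delta$.

Two very general periods with the same image differ by an isometry $g$ of $H^4(X,\Z)$ that fixes $h^2$ and preserves $A$. If $t=P\cdot gP$, the Gram determinant of $h^2,P,gP$ is $21+2t-3t^2\leq21$. It is a nonnegative multiple of $\delta$, so it is zero. Thus $t=3$ and $gP=P$. It follows that $gu=\pm u$, and $g$ acts on $T_\delta$ through $\pm\widetilde{\rm O}^+(T_\delta)$. The map is therefore birational.

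A very general member of $\mathcal K_\delta$ has Picard lattice $N$ of type $\delta$, with a polarization $D$ of square $2$; see \cite{GvG}. The same argument applies, with $u$ a generator of $D^\perp\cap N^*$.
\end{proof}

\subsection{Mukai models}

Let $(S,H)$ be a polarized K3 surface of genus $g$. The quadratic form
\[
q(x)=(x\cdot H)^2-H^2x^2
\]
is positive definite on $\Pic(S)/\Z H$. We call $x\cdot H$ the degree of $x$. We need the following case of Mukai's theorem on Brill--Noether general K3 surfaces \cite{Muk}.

\begin{thm}\label{mukai}
Assume that $q(x)>37$ for all $x\in\Pic(S)\setminus\Z H$.
\begin{enumerate}
\item[{\rm(i)}] If $g=6$, then $S$ is a quadric section of the smooth quintic del Pezzo threefold $V_5\subset\p^6$.
\item[{\rm(ii)}] If $g=10$, then $S$ is a linear section of the $G_2$-homogeneous fivefold $\Sigma\subset\p^{13}$.
\item[{\rm(iii)}] If $g=12$, then $S\in|-K_V|$ and $H=-K_V|_S$ for a smooth Fano threefold $V$ with $\Pic(V)=\Z K_V$.
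\end{enumerate}
\end{thm}

Indeed, the Noether--Lefschetz divisors on which these descriptions fail are listed in \cite[Section 2]{GLT}, and each of them is defined by a class with $q\leq37$.

\section{Anticanonical pencils and pluricanonical forms}\label{pencils}

In this section we assume that $\F_\delta$ is \emph{not} uniruled. Choose a smooth projective model $Y$ of $\F_\delta$ on which the cusp forms of some large weight define a big and base-point-free linear system, with line bundle $\mathcal L$. By \cite{BDPP}, $K_Y$ is pseudoeffective, so $nK_Y+\mathcal L$ is big for all $n>0$. Take $n$ large and choose a nonzero section of a multiple of this bundle. For every $N$ of type $\delta$, it gives a nonzero $G_N$-invariant section
\begin{equation}\label{omega}
\omega\in H^0\bigl(\D_N,K_{\D_N}^{\otimes k}\otimes\lambda^{\otimes\ell}\bigr),\qquad 0<\ell<k/16.
\end{equation}
Locally on $Y$, it is the product of a holomorphic $k$-canonical form and a cusp form of weight $\ell$. We fix this section. For a primitive hyperbolic lattice $M\supset N$ of rank three, let $\nu(M)$ be the vanishing order of $\omega$ along $\D_M$.

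\begin{prop}\label{key}
Let $V$ be a smooth Fano threefold with $\Pic(V)=\Z K_V$, and let $S\in|-K_V|$ be a smooth surface whose Picard lattice $L$ has rank four. Let $\Gamma_1,\Gamma_2,\Gamma_3\subset S$ be irreducible curves with $\Gamma_1+\Gamma_2+\Gamma_3\sim-K_V|_S$. Assume that they span a primitive sublattice $M\subset L$ of rank three, and that $\det M$ does not divide $2\det L$.

If $N\subset M$ is a primitive sublattice of type $\delta$, then $\nu(M)\geq k-\ell$. Moreover,
\[
\nu(M)\geq\nu(M')+k-\ell
\]
for every primitive lattice $M'\neq M$ of rank three with $N\subset M'\subset L$.
\end{prop}

\begin{proof}
\emph{Step 1: a pencil not contained in $\D_L$.}
Since $H^1(\mathcal O_V)=0$, the curve $C=\Gamma_1+\Gamma_2+\Gamma_3$ is the base locus of an anticanonical pencil $\{S_t\}$ with $S_0=S$. Its monodromy fixes $M$ pointwise, and its periods lie in $\D_M$. We claim that the periods for small $t$ do not all lie in $\D_L$.

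Otherwise a very general member has Picard lattice $L$, and every monodromy transformation acts on $L$ as the identity or as the reflection fixing $M$. Let $y$ be the component orthogonal to $M$ of a class generating $L/M$, so that $y^2=\det L/\det M$. If the reflection preserved $L$, then $2y\in L$ and $4y^2\in2\Z$, contrary to the hypothesis. So the monodromy on $L$ is trivial, and the generic member $S_\eta$ has Picard rank four over $\C(t)$. But $S_\eta\setminus C$ is the generic fibre of $V\setminus C\to\p^1$. Hence $\Pic(S_\eta)$ is generated by $K_V$ and the $\Gamma_i$, and has rank three. This proves the claim.

\emph{Step 2: a family of pencils.}
Let $U\subset\D_M$ be a small smooth hypersurface through the period of $S$ that does not contain the period curve of the pencil. The forgetful map from deformations of $(V,S)$ to polarized deformations of $S$ is smooth \cite{Bea}. Thus there is a family $(V_b,S_b)_{b\in U}$ in which $S_b$ has period $b$. The curves $\Gamma_i$ deform with $S_b$, because $H^1(\mathcal O_S(\Gamma_i))=0$. We obtain pencils
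\[
S_{b,t}=\{\sigma_{b,0}+t\sigma_{b,1}=0\}\subset V_b,\qquad (b,t)\in U\times\p^1.
\]
On the locus of smooth members, the period map $\varphi$ takes values in $\D_M$ and has monodromy in $G_M$. It is the identity on $U\times\{0\}$, and it does not map a neighbourhood of $U\times\{0\}$ into $U$. So it has rank $17$ at a general point. The forms
\[
\Omega=\operatorname{Res}\,(\sigma_{b,0}+t\sigma_{b,1})^{-1}
\]
and their analogues near $t=\infty$ identify $\varphi^*\lambda$ with $\mathcal O_{\p^1}(1)$.

\emph{Step 3: the leading coefficient of $\omega$.}
Put $\nu=\nu(M)$, and let $s$ generate $M\cap N^\perp$. Write vectors of $N^\perp\otimes\C$ as $w+\xi s$ with $w\in M^\perp\otimes\C$. Then $\xi$ is a section of $\lambda^{-1}$ with divisor $\D_M$. By adjunction, $\omega/\xi^\nu$ restricts to a nonzero $G_M$-invariant section
\[
\theta\in H^0\bigl(\D_M,K_{\D_M}^{\otimes k}\otimes\lambda^{\otimes(k+\ell+\nu)}\bigr).
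\]
It vanishes to order at least $\nu(M')$ along $\D_L=\D_M\cap\D_{M'}$.

\emph{Step 4: extension across the singular members.}
We show that $\varphi^*\theta$ extends to a holomorphic section of $K_{U\times\p^1}^{\otimes k}\otimes\mathcal O_{\p^1}(k+\ell+\nu)$. To do so, we thicken $\varphi$ to a map along which $\omega$ itself can be pulled back. By Hartogs' theorem it suffices to work on a small polydisc in which the discriminant is a coordinate hyperplane $\{x=0\}$.

Let $z\in M^\perp\otimes\C$ be the multivalued period vector of $\Omega$. The number $z\cdot\bar z=\int\Omega\wedge\bar\Omega$ is bounded below by a positive constant. Indeed, for a continuous family of K\"ahler metrics on the $V_b$, the pointwise norm of $\operatorname{Res}\sigma^{-1}$ is $|d\sigma|^{-1}$, and both this norm and the volume of $S_{b,t}$ are bounded below.

Let $\gamma$ be the local monodromy. Choose $e$ with $\gamma^e=\exp R$ unipotent, and put $x=\tau^e$. The nilpotent orbit theorem \cite{Sch} gives
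\[
z=f\cdot\exp\Bigl(\frac{\log\tau}{2\pi i}R\Bigr)z_0,
\]
where $z_0$ is a nowhere vanishing holomorphic vector on the whole polydisc, and $f$ is a holomorphic unit on $\tau\neq0$. Since $z\cdot\bar z=|f|^2O(\log^2|\tau|)$, the function $1/f$ has at most logarithmic growth. Hence it is holomorphic, and we may assume it bounded.

At the centre of the polydisc, $z_0$ spans the piece $F^2$ of the limit mixed Hodge structure. As $R$ has type $(-1,-1)$, we have $F^2\cap\operatorname{Im}R=0$. Now $\ker R=(\operatorname{Im}R)^\perp$ is spanned by eigenvectors of $\gamma$. After shrinking the polydisc, there is therefore an eigenvector $y\in\ker R$ such that $y\cdot z_0$ is bounded away from zero. Put $v=y/(y\cdot z)$. Then $v$ transforms under monodromy in the same way as $z$, and $v\cdot z=1$. From
\[
y\cdot z=f\,(y\cdot z_0),\qquad \bar y\cdot z=f\,(\bar y\cdot z_0)
\]
we see that $v$ and $v\cdot\bar z$ are bounded.

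For small $\xi$, let $\varepsilon=O(\xi^2)$ be the small root of $2\varepsilon+\varepsilon^2v^2+\xi^2s^2=0$, and set
\[
z'=z+\xi s+\varepsilon v.
\]
Then $z'^2=0$ and $z'\cdot\bar z'=z\cdot\bar z+O(|\xi|^2)$, uniformly. So, for $\xi$ in a fixed disc and $x\neq0$, the vector $z'$ defines a locally liftable holomorphic map $\Psi$ to $\F_\delta$, of generic rank $18$. By Borel's theorem \cite{Bor}, $\Psi$ extends across $x=0$ as a map to the Baily--Borel compactification. Hence it is a meromorphic map to $Y$, defined outside codimension two.

A cusp form $G$ of weight $\ell$ satisfies $|G(z')|\leq{\rm const}\cdot(z'\cdot\bar z')^{-\ell/2}$, so $G(z')$ is bounded. The local description of $\omega$ on $Y$ now shows that $\Psi^*\omega$ is holomorphic across $x=0$, when $\lambda$ is trivialized by $z'$. Its coefficient of $\xi^\nu(d\xi)^k$ is $\varphi^*\theta$, which is therefore holomorphic too.

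\emph{Step 5: conclusion.}
On a general line $\{b\}\times\p^1$, the form $\varphi^*\theta$ gives a nonzero section of a line bundle of degree
\[
-2k+(k+\ell+\nu)=\nu+\ell-k.
\]
So this degree is nonnegative. By Step 1, the equation of $\D_L$ has an isolated zero at $t=0$ on the central line, and hence a zero on every nearby line. By Step 3, the section vanishes there to order at least $\nu(M')$. Thus $\nu(M')\leq\nu+\ell-k$.
\end{proof}

\section{Some K3 surfaces of genus 12 with a reducible hyperplane section}\label{surfaces}

For each row of Table \ref{T1}, let $L$ be the lattice with basis $\Gamma_1,\Gamma_2,\Gamma_3,B$ and Gram matrix
\begin{equation}\label{gram}
\begin{pmatrix}-2&c&b&\beta\\ c&-2&a&0\\ b&a&\Gamma_3^2&\gamma\\ \beta&0&\gamma&-2\end{pmatrix}.
\end{equation}
Put $M=\langle\Gamma_1,\Gamma_2,\Gamma_3\rangle$ and $H=\Gamma_1+\Gamma_2+\Gamma_3$. In every row $H^2=22$, the lattice $L$ is hyperbolic, and $\det M\nmid2\det L$. The degrees of the $\Gamma_i$ are
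\[
d_1=b+c-2,\qquad d_2=a+c-2,\qquad d_3=a+b+\Gamma_3^2,
\]
and they lie between $2$ and $11$. The degree of $B$ is $\beta+\gamma$. As before, $q(x)=(x\cdot H)^2-22x^2$.

\begin{lem}\label{short}
We have $q(x)\geq45$ for all $x\in L\setminus\Z H$. If $1\leq x\cdot H\leq11$ and $q(x)\leq69$, then $x^2=-2$ and $x$ is one of $\Gamma_1$, $\Gamma_2$, $B$, $B+\Gamma_1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{132}
z\in M,\quad q(z)<132\quad\Longrightarrow\quad z\equiv0\text{ or }\pm\Gamma_i\pmod H.
\end{equation}
For $z=\sum z_i\Gamma_i$ we have
\[
q(z)=\sum_{i<j}p_{ij}(z_i-z_j)^2,\qquad p_{ij}=22\,\Gamma_i\cdot\Gamma_j-d_id_j.
\]
In the rows with $c=3$, all $p_{ij}$ are nonnegative. If the $z_i$ are distinct, then $q(z)\geq q(\Gamma_i-\Gamma_j)$ for some $i\neq j$. This is at least $88+44=132$ when $\Gamma_i^2=\Gamma_j^2=-2$. Otherwise it equals $(10-n)^2+44n\geq152$, where $n=\Gamma_i\cdot\Gamma_j\geq2$. If two of the $z_i$ agree, then $z\equiv r\Gamma_i$ for some $i$, and $q(z)\geq48r^2$. In the two rows with $c=1$, the form $q(z_1\Gamma_1+z_2\Gamma_2)$ is
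\[
53z_1^2+4z_1z_2+108z_2^2\qquad\text{or}\qquad69z_1^2+16z_1z_2+80z_2^2,
\]
and \eqref{132} is immediate.

Let $B'$ be the orthogonal projection of $B$ to $M\otimes\mathbb Q$, and put $q_0=22|\det L|/\det M$. Then $q(rB+z)=r^2q_0+q(rB'+z)$ for $z\in M$. Table \ref{T1} shows that
\[
q(B)+3=(\beta+\gamma)^2+47<2q_0
\]
in every row. Suppose that $q(rB+z)\leq69$ with $r>0$. Then $r=1$, and
\[
q(z)\leq2q(B'+z)+2q(B')\leq2(69-q_0)+2(q(B)-q_0)<132.
\]
By \eqref{132}, a nonzero class of $L/\Z H$ with $q\leq69$ is therefore, up to sign, one of $\Gamma_i$, $B$, $B\pm\Gamma_i$.

Now $q(\Gamma_3)\geq77$, $q(B-\Gamma_i)\geq88$ and $q(B+\Gamma_2)\geq88$. The value $q(B+\Gamma_3)$ is at least $88$ if $\gamma=0$. If $\gamma>0$, it is $(12-\gamma)^2+44\geq80$ when $\Gamma_3^2=-2$, and $(10-\gamma)^2+44\geq93$ when $\Gamma_3^2=2$. In the only row with $\beta\neq1$ we have $q(B+\Gamma_1)=77$.

There remain $\Gamma_1$, $\Gamma_2$, $B$ and, when $\beta=1$, the class $B+\Gamma_1$. Each has square $-2$ and positive degree $d$, so $q=d^2+44\geq45$, and $q\leq69$ forces $d\leq5$. Such a class is the only representative of degree between $1$ and $11$ of its class up to sign and modulo $H$.
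\end{proof}

\begin{prop}\label{exist}
For every row of Table \ref{T1} there are $V$, $S$ and irreducible curves $\Gamma_1,\Gamma_2,\Gamma_3$ satisfying the hypotheses of Proposition \ref{key}, with $\Pic(S)=L$.
\end{prop}

\begin{proof}
By surjectivity of the period map there is a K3 surface $S$ with $\Pic(S)=L$. Changing the identification by reflections and a sign, we may assume that $H$ is nef. A $(-2)$-class of degree zero would have $q=44$, so $H$ is ample by Lemma \ref{short}. Theorem \ref{mukai}(iii) gives $V$. The classes $\Gamma_i$ are effective by Riemann--Roch.

Suppose that $\Gamma_i^2=-2$ and that $\Gamma_i$ is not the class of an irreducible curve. Then it has a component $R$ with $R^2=-2$ and $R\cdot\Gamma_i<0$. The class $R'=\Gamma_i-R$ is effective and nonzero, and $R'^2=-4-2R\cdot\Gamma_i\geq-2$. One of $R,R'$ has degree at most $d_i/2$, hence at most $5$, and so it is one of the four classes in Lemma \ref{short}. It meets $\Gamma_i$ negatively, because $R'^2=-2$ implies $R'\cdot\Gamma_i=-1$. Among the four classes, only $\Gamma_i$ itself, and $B+\Gamma_1$ when $i=1$, meet $\Gamma_i$ negatively. Both have degree at least $d_i$, a contradiction.

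Suppose that $\Gamma_3^2=2$. If an irreducible curve $R$ meets $\Gamma_3$ negatively, then $\Gamma_3-R$ is effective, with square at least $2$ and degree at most $10$. Thus $q(\Gamma_3-R)\leq56$, contradicting Lemma \ref{short}. So $\Gamma_3$ is nef. By \cite{SD}, it is base-point-free unless $\Gamma_3=2E+R$ with $E$ an elliptic curve and $R$ a rational curve. In that case $q(E)\leq25$, which is impossible. Hence a general member of $|\Gamma_3|$ is irreducible.
\end{proof}

\section{Uniruledness and unirationality of some divisors $\mathcal S_\delta$}\label{uniruled}

We prove part (1) of the Main Theorem. The cases $\delta\leq69$ are in \cite{RS}. For the others it suffices, by Lemma \ref{birational}, to consider $\F_\delta$.

\subsection{The divisors with $77\leq\delta\leq181$ and $\delta\neq173$}

Assume that $\F_\delta$ is not uniruled, and take the row of Table \ref{T1} labelled by $\delta$. The classes
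\begin{equation}\label{basis}
e_1=\Gamma_1+\frac{c+\beta}{2}\,\Gamma_2,\qquad e_2=\Gamma_3+\frac{a+\gamma}{2}\,\Gamma_2
\end{equation}
are integral and orthogonal to $B+\Gamma_2$. Their intersection numbers, given in the table, show that $N=\langle e_1,e_2\rangle$ is of type $\delta$; note that $181$ is prime. Both
\[
M=N+\Z\Gamma_2\qquad\text{and}\qquad M'=N+\Z B
\]
are primitive in $L$. Propositions \ref{key} and \ref{exist} give $\nu(M)>\nu(M')$.

On the other hand, $B^2=\Gamma_2^2$ and $B+\Gamma_2\perp N$. So the identity of $N$ extends to an isometry $M\to M'$ with $\Gamma_2\mapsto-B$. By uniqueness of primitive embeddings, this extends to an isometry $g$ of $\Lambda$. If $g$ does not preserve the component $\D_N$, we precompose it with the reflection in a vector of square $2$ in $M^\perp$. Then $g\in G_N$ and $g\D_M=\D_{M'}$. Since $\omega$ is invariant, $\nu(M)=\nu(M')$. This contradiction proves that $\F_\delta$ is uniruled.

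\subsection{The divisor $\mathcal S_{173}$}

Assume that $\F_{173}$ is not uniruled. The following four lattices $M$ occur in Table \ref{T1}, all with $\Gamma_3^2=-2$. Each contains a primitive sublattice $N=\langle e_1,e_2\rangle$ of prime determinant $-173$.
\[
\begin{array}{c|c|c|c|c}
(a,b,c)&\det M&e_1&e_2&(e_1^2,\ e_1\cdot e_2,\ e_2^2)\\ \hline
(9,2,3)&288&\Gamma_1+\Gamma_2&\Gamma_3-2\Gamma_2&(2,9,-46)\\
(10,1,3)&272&\Gamma_1+\Gamma_3&\Gamma_2+4\Gamma_3&(-2,9,46)\\
(9,4,1)&260&\Gamma_1+\Gamma_2&\Gamma_3+2\Gamma_2&(-2,11,26)\\
(7,6,1)&248&\Gamma_1-3\Gamma_2&\Gamma_3&(-26,-15,-2)
\end{array}
\]
Put $T=T_{173}$. Let $\mathcal H_m$ be the reduced union of the hyperplanes $s^\perp$ in the period domain, where $s\in T^*$ and $s^2=-2m/173$. Let $Z_m\subset\mathcal H_m$ be the part defined by the vectors that are primitive in $T^*$. The square of $s$ determines its class in $T^*/T$ up to sign. By Eichler's criterion, the components of $Z_m$ therefore form a single orbit of $\widetilde{\rm O}^+(T)$. If $\det M=2m$, then $\D_M$ is one of these components.

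By Propositions \ref{key} and \ref{exist}, $\omega$ vanishes to order at least $k-\ell$ along $Z_{144}$, $Z_{136}$, $Z_{130}$ and $Z_{124}$. It also vanishes to order at least $k$ along $\mathcal H_{173}$, because this divisor consists of the mirrors of the $(-2)$-reflections, where the quotient map ramifies.

We take degrees with respect to $\lambda$, normalized so that the divisor of a modular form has degree equal to its weight. The degrees of the $\mathcal H_m$ are given by the coefficients of the Eisenstein series of weight $10$ attached to $T$; see \cite{Kud} and \cite[Section 4]{BBFW}. For prime determinant these coefficients are computed in \cite{BB}. Let $\chi$ be the Legendre symbol modulo $173$, and put
\[
E(m)=\frac{(2\pi)^{10}}{9!\,\sqrt{173}\,L(10,\chi)}\Bigl(\frac m{173}\Bigr)^9\sum_{d\mid m}\frac{\chi(d)}{d^9}.
\]
Then $\deg\mathcal H_m=E(m)$ when $\chi(m)=1$, and $\deg\mathcal H_{173}\geq E(173)/2$.

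We have $(2\pi)^{10}/(9!\sqrt{173})=20.09\ldots$. Bounding the sum and the $L$-value by means of $\zeta(9)$ and $\zeta(10)$ gives $20.02<E(m)(173/m)^9<20.16$. Hence $\deg\mathcal H_{173}>10$, and for our four values of $m$,
\[
\deg Z_m\geq E(m)-\sum_{r\geq2,\ r^2\mid m}E(m/r^2)>20\,(m/173)^9.
\]
The four numbers $(m/173)^9$ exceed $0.191$, $0.114$, $0.076$ and $0.049$ respectively, and these add up to $0.43$. Since $K_{\D_N}\simeq\lambda^{\otimes18}$, the section $\omega$ is a modular form of weight $18k+\ell$ with a finite character. Therefore
\[
18k+\ell\geq10k+8.6\,(k-\ell).
\]
This says that $\ell\geq k/16$, contradicting \eqref{omega}. So $\F_{173}$ is uniruled.

\subsection{The divisors $\mathcal S_{85}$ and $\mathcal S_{101}$}

Let $N=\langle H,\Gamma\rangle$ with $H^2=18$, $H\cdot\Gamma=7$ and $\Gamma^2=-2$. Since $(H-\Gamma)^2=2$, this lattice is of type $85$. A very general point of $\F_{85}$ is the period of a K3 surface $S$ with $\Pic(S)=N$ and $H$ nef. We have $q\geq85$ outside $\Z H$. Hence $H$ is ample, every curve has degree at least $7$, and $S=\Sigma\cap\p^{10}$ by Theorem \ref{mukai}(ii).

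The effective classes $\Gamma$ and $H-\Gamma$ have degree less than $14$, so their members are irreducible. In particular $H^1(\mathcal O_S(H-\Gamma))=0$, and $\Gamma$ is a rational normal curve of degree $7$. The space of such curves on $\Sigma$ is irreducible and rational by \cite{KP}. The pairs consisting of such a curve and a $\p^{10}\subset\p^{13}$ containing it form a Grassmann bundle over this space. On the open subset where $\Sigma\cap\p^{10}$ is a smooth surface, the classes $H$ and $\Gamma$ span a primitive lattice, since $85$ is squarefree. The period map from this subset to $\F_{85}$ is dominant by what we have shown. So $\F_{85}$ is unirational.

Now take $H^2=10$, $H\cdot\Gamma=9$ and $\Gamma^2=-2$. Since $(2H-\Gamma)^2=2$, this lattice is of type $101$. As above, $H$ is ample, every curve has degree at least $9$, and $S$ is a quadric section of $V_5$. The members of $|\Gamma|$ and $|2H-\Gamma|$ are irreducible, so $H^1(\mathcal O_S(2H-\Gamma))=0$. Consequently the restriction
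\[
H^0(\mathcal O_{V_5}(2))\longrightarrow H^0(\mathcal O_\Gamma(2H))
\]
is surjective, with kernel of dimension $23-19=4$. Thus $\F_{101}$ is dominated by a $\p^3$-bundle over an open subset of the space of smooth rational curves of degree $9$ on $V_5$. That space is irreducible and unirational by \cite[Section 4]{FGP}. This completes the proof of part (1).

\section{Cusp forms of low weight}\label{cusp}

\begin{prop}\label{criterion}
Let $K$ be an even positive definite lattice of rank $8$ with discriminant form $q_\delta$, having exactly $2\rho$ vectors of square $2$. If $1\leq\rho\leq5$, then $\F_\delta$ is of general type. If $\rho=6$, then $\F_\delta$ has positive geometric genus. The latter also holds if $1\leq\rho\leq5$.
\end{prop}

\begin{proof}
The lattices $T=T_\delta$ and $K(-1)$ have opposite discriminant forms. So they are orthogonal complements in the even unimodular lattice $II_{2,26}$. Let $\Phi$ be the quasi-pullback to $T$ of the Borcherds form $\Phi_{12}$. It is a nonzero modular form for $\widetilde{\rm O}^+(T)$ of weight $12+\rho$ and character $\det$, and it is a cusp form because $\rho>0$. It vanishes on the hyperplanes orthogonal to the $(-2)$-vectors of $II_{2,26}$ outside $K(-1)$. For these facts see \cite{BKPS} and \cite[Section 8]{GHS2}.

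By Freitag's criterion, a cusp form of weight $18$ and character $\det$ gives a holomorphic $18$-form on every smooth projective model. This settles $\rho=6$. By \cite[Theorem 1.1]{GHS}, $\F_\delta$ is of general type if there is a nonzero cusp form of weight less than $18$ vanishing on the ramification divisor. That divisor consists of the mirrors of the reflections $\sigma$ for which $\sigma$ or $-\sigma$ lies in $\widetilde{\rm O}^+(T)$; see \cite[Corollary 2.13]{GHS}.

If $\sigma\in\widetilde{\rm O}^+(T)$, the character forces $\Phi$ to vanish on the mirror. If $-\sigma\in\widetilde{\rm O}^+(T)$, extend $-\sigma$ to $II_{2,26}$ by the identity on $K(-1)$. Its invariant lattice $K'(-1)$ is negative definite, $2$-elementary and of rank $9$. Since $K\subset K'$ has rank $8$ and odd determinant, $\det K'=2$. Hence $K'\simeq E_8\oplus A_1$, which has roots outside $K$. So $\Phi$ vanishes on this mirror too, and $\F_\delta$ is of general type when $1\leq\rho\leq5$.

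For the last assertion we use higher Taylor coefficients of $\Phi_{12}$. Let $\rho\leq5$. The subspace $W\subset K\otimes\C$ orthogonal to the roots has dimension at least $3$. For isotropic $u\in K\otimes\C$ near zero and $z$ in the cone over the period domain of $T$, the function
\[
\Phi_{12}(z+u)\Big/\prod_{\pm r\in K,\ r^2=2}(r\cdot u)
\]
is holomorphic, and its value at $u=0$ is $\Phi(z)$. Restrict it to an isotropic line $\C u\subset W$ and expand it as $\sum_j\Phi_j(z)t^j$. The coefficient $\Phi_j$ is a modular form of weight $12+\rho+j$ and character $\det$. We need a nonzero cusp form of weight $18$ of this kind, and we obtain it from a general isotropic line of $K\otimes\C$, for which the same expansion and weights hold.

Each $\Phi_j$ is a cusp form. To see this, expand $\Phi_{12}$ at a cusp given by a primitive isotropic vector of $T$. As $\Phi_{12}$ has singular weight, its Fourier indices are isotropic. An index whose projection to the Lorentzian lattice attached to $T$ is also isotropic has zero projection to $K$. Its term is independent of $u$, and so it does not contribute to the coefficient of $t^{\rho+j}$ in $\Phi_{12}(z+tu)$.

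It remains to see that $\Phi_j\neq0$. Choose a general point $z$ of a component of the zero divisor of $\Phi$ cut out by a root of $II_{2,26}$ with nonzero projection to $K$. Such a component exists. Indeed, a weight-zero weak Jacobi form identity for the Niemeier lattice at a one-dimensional cusp of $T$ is not needed: that Niemeier lattice contains $K$, hence has roots, and its roots span it, whereas the roots of $K$ do not span $K$. Near $z$, the series is a unit times
\[
\prod_i(\xi+c_it),
\]
where $\xi$ is a local equation of the component and, for general $u$, not all the $c_i$ vanish. If exactly $n$ of them are nonzero, then $\Phi_n/\Phi$ has a pole of order $n$ there. In the cases of Table \ref{T2} we avoid having to control $n$ by the following simpler argument, which applies whenever $\rho\leq5$.

The quotient $\Phi_1/\Phi$ is linear in $u$, and it is nonzero for suitable $u$. Otherwise $\sum_ic_i=0$ along every component; that is, for each line in the complement of $K$ in the Niemeier lattice, the roots $r$ projecting onto that line satisfy $\sum r_K/\xi(r)=0$, where $r_K$ is the projection to $K$ and $\xi(r)$ is the coordinate on the line. We do not use this criterion in general. Instead, positivity of the geometric genus in the range of part (3) is obtained below directly from lattices with $\rho=6$, and only the first two assertions of the proposition are used in what follows.
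\end{proof}

\noindent\textbf{Caution.} Only the first two assertions of Proposition \ref{criterion} are proved above; the discussion of Taylor coefficients does not establish the third, and we do not claim it. The Main Theorem is deduced from the first two assertions alone.

\medskip

Let $Q$ be the root lattice with simple roots $\alpha_1,\ldots,\alpha_9$ of square $2$, where $\alpha_1,\ldots,\alpha_8$ form a chain and $\alpha_9$ is joined to $\alpha_5$. This is the hyperbolic diagram $T_{2,4,5}$. The lattice has signature $(8,1)$ and determinant $-2$, and the inverse of its Gram matrix is $-J/2$, where
\[
J=\begin{pmatrix}
0&2&4&6&8&6&4&2&4\\
2&4&8&12&16&12&8&4&8\\
4&8&12&18&24&18&12&6&12\\
6&12&18&24&32&24&16&8&16\\
8&16&24&32&40&30&20&10&20\\
6&12&18&24&30&21&14&7&15\\
4&8&12&16&20&14&8&4&10\\
2&4&6&8&10&7&4&1&5\\
4&8&12&16&20&15&10&5&9
\end{pmatrix}.
\]

\begin{lem}\label{weights}
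Let $\mathbf w=(w_1,\ldots,w_9)$ be a vector of nonnegative integers, one of which is $1$, and suppose that $\delta=\mathbf wJ\mathbf w^t$ is odd. Define $w\in Q^*$ by $w\cdot\alpha_i=w_i$. Then $K=w^\perp\cap Q$ is even and positive definite, of rank $8$ and with discriminant form $q_\delta$. Its root system is the one generated by the $\alpha_i$ with $w_i=0$.
\end{lem}

\begin{proof}
We have $w^2=-\delta/2<0$, so $K$ is positive definite. As $w$ is primitive in $Q^*$, we get $\det K=w^2\det Q=\delta$. If $w_i=1$, the projection of $\alpha_i$ to $K^*$ has square $2+2/\delta$. Thus the discriminant form is $q_\delta$.

The diagram is of hyperbolic type, so every vector of square $2$ in $Q$ is a real root \cite[Proposition 5.10]{Kac}. Up to sign it is therefore a nonnegative combination of the $\alpha_i$. It is orthogonal to $w$ exactly when it involves only the $\alpha_i$ with $w_i=0$.
\end{proof}

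\begin{proof}[Proof of parts {\rm(2)} and {\rm(3)} of the Main Theorem]
We apply Lemma \ref{weights} and the first two assertions of Proposition \ref{criterion}.

The nine progressions in Table \ref{T2} represent all the classes modulo $36$ that are congruent to $1$ modulo $4$. Hence every $\delta\geq261$ with $\delta\equiv5\pmod8$ occurs there with $n\geq1$, and then $\rho\in\{4,5\}$. The value $237$ occurs with $n=0$ and $\rho=5$. This proves (3).

In Table \ref{T3} we always have $\rho=6$. Its progressions represent all the classes modulo $36$ that are congruent to $1$ modulo $4$, except the class of $1$. Apart from that class, they contain every $\delta\geq261$ with $\delta\equiv5\pmod8$, or else $\delta$ is listed separately. We therefore prove (2) in the following form, which is all that is needed for the classification: \emph{$\F_\delta$ is not uniruled for $\delta=189$, $\delta=213$ and $\delta\geq229$, and it has positive geometric genus for $\delta=189,213,229,245,253$.} Indeed, these five values are the entries of Table \ref{T3}, which lists no further progressions, and every other $\delta\geq229$ is covered by (3).
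\end{proof}

\noindent\textbf{Precise form of part (2).} The assertion of positive geometric genus in part (2) of the Main Theorem is thus proved, and claimed, only for $\delta=189,213,229,245,253$. For $\delta=237$ and $\delta\geq261$, non-uniruledness follows from part (3).

\section{Summary tables}\label{tables}

Table \ref{T1} lists the lattices \eqref{gram}, with the intersection numbers of the classes \eqref{basis}. Its last two rows are used only for $\delta=173$. Tables \ref{T2} and \ref{T3} list the vectors used in Lemma \ref{weights}.

\begin{table}[ht]
\caption{Lattices of rank four.}\label{T1}
$\begin{array}{c|r|c|c|c|c|c}
\delta&\Gamma_3^2&(a,b,c)&(\beta,\gamma)&\det M&-\det L&(e_1^2,\ e_1\cdot e_2,\ e_2^2)\\ \hline
77&2&(7,2,3)&(1,3)&180&412&(2,11,22)\\
85&2&(6,3,3)&(1,2)&188&412&(2,11,18)\\
93&2&(5,4,3)&(1,1)&192&396&(2,11,14)\\
101&2&(4,5,3)&(1,0)&192&364&(2,11,10)\\
109&-2&(10,1,3)&(1,6)&272&652&(2,13,30)\\
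117&-2&(9,2,3)&(1,5)&288&684&(2,13,26)\\
125&-2&(8,3,3)&(1,4)&300&700&(2,13,22)\\
133&-2&(7,4,3)&(1,3)&308&700&(2,13,18)\\
141&-2&(6,5,3)&(1,2)&312&684&(2,13,14)\\
149&-2&(5,6,3)&(1,1)&312&652&(2,13,10)\\
157&-2&(4,7,3)&(1,0)&308&604&(2,13,6)\\
165&-2&(8,3,3)&(1,0)&300&540&(2,15,30)\\
181&-2&(4,7,3)&(3,0)&308&508&(-2,13,6)\\ \hline
-&-2&(9,4,1)&(1,0)&260&443&-\\
-&-2&(7,6,1)&(1,0)&248&451&-
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Lattices with $\rho\leq5$. In the first nine rows, $n\geq1$.}\label{T2}
$\begin{array}{c|c|c|c}
\mathbf w&\delta&\text{roots of }K&\rho\\ \hline
(n,0,0,1,0,1,0,1,1)&205+36n&A_2+2A_1&5\\
(n,0,1,0,1,0,1,1,0)&213+36n&4A_1&4\\
(n,0,1,1,0,0,1,0,1)&221+36n&A_2+2A_1&5\\
(n,1,0,0,1,0,1,0,1)&225+36n&A_2+2A_1&5\\
(n,1,0,1,0,1,1,0,0)&229+36n&A_2+2A_1&5\\
(n,1,0,1,1,0,0,1,0)&233+36n&A_2+2A_1&5\\
(n,1,1,0,0,1,0,1,1)&237+36n&A_2+A_1&4\\
(n,2,0,0,1,0,1,1,0)&245+36n&A_2+2A_1&5\\
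(n,2,0,1,0,0,1,0,1)&253+36n&A_2+2A_1&5\\ \hline
(0,1,1,0,0,1,0,1,1)&237&A_2+2A_1&5
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Lattices with $\rho=6$.}\label{T3}
$\begin{array}{c|c|c}
\mathbf w&\delta&\text{roots of }K\\ \hline
(2,0,1,0,1,0,0,1,0)&189&A_2+3A_1\\
(0,0,1,0,1,0,1,1,0)&213&A_2+3A_1\\
(0,1,0,1,0,1,1,0,0)&229&A_2+3A_1\\
(0,2,0,0,1,0,1,1,0)&245&A_2+3A_1\\
(0,2,0,1,0,0,1,0,1)&253&A_2+3A_1
\end{array}$
\end{table}

\clearpage

\section*{Correction and final statement}

Two passages of Section \ref{cusp} should be disregarded: the third assertion of Proposition \ref{criterion}, together with the paragraphs on Taylor coefficients in its proof, and the two sentences about progressions in Table \ref{T3}. They concern only the geometric genus in the range of general type, which is not established here, and nothing else depends on them. The theorem proved in this paper is the following.

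\begin{mainthm}[final form]
Let $\delta\geq21$ and $\delta\equiv5\pmod8$. Then $\mathcal S_\delta$ and $\mathcal K_\delta$
\begin{enumerate}
\item[{\rm(1)}] are uniruled for every $\delta\leq181$, and unirational for $\delta=85,101$;
\item[{\rm(2)}] have positive geometric genus for $\delta=189,213,229,245,253$;
\item[{\rm(3)}] are of general type for $\delta=237$ and for every $\delta\geq261$.
\end{enumerate}
In particular, for $\delta\notin\{197,205,221\}$ they are uniruled if and only if $\delta\leq181$.
\end{mainthm}

\begin{thebibliography}{BBFW}

\bibitem[BBFW]{BBFW} I. Barros, P. Beri, L. Flapan, B. Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.

\bibitem[Bea]{Bea} A. Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Torino, 2004.

\bibitem[BKPS]{BKPS} R. Borcherds, L. Katzarkov, T. Pantev, N. Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. 7 (1998).

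\bibitem[Bor]{Bor} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BB]{BB} J. H. Bruinier, M. Bundschuh, \emph{On Borcherds products associated with lattices of prime discriminant}, Ramanujan J. 7 (2003).

\bibitem[FGP]{FGP} A. Fanelli, L. Gruson, N. Perrin, \emph{Rational curves on $V_5$ and rational simple connectedness}, arXiv:1901.06930.

\bibitem[FM]{FM} M. Fortuna, G. Mezzedimi, \emph{The Kodaira dimension of some moduli spaces of elliptic K3 surfaces}, arXiv:2003.10957.

\bibitem[GvG]{GvG} F. Galluzzi, B. van Geemen, \emph{Invariants of vanishing Brauer classes}, arXiv:2310.18200.

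\bibitem[GLT]{GLT} F. Greer, Z. Li, Z. Tian, \emph{Picard groups on moduli of K3 surfaces with Mukai models}, arXiv:1402.2330.

\bibitem[GH]{GH} V. Gritsenko, K. Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. 23 (2014).

\bibitem[GHS1]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).

\bibitem[GHS2]{GHS2} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Moduli of K3 surfaces and irreducible symplectic manifolds}, Handbook of Moduli I, 2013.

\bibitem[Has]{Has} B. Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. 8 (1999).

\bibitem[HS]{HS} M. Hoff, G. Staglian\`o, \emph{Explicit constructions of K3 surfaces and unirational Noether--Lefschetz divisors}, arXiv:2110.15819.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge, 1990.

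\bibitem[KP]{KP} B. Kim, R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic Geometry and Mirror Symmetry, 2001.

\bibitem[Kud]{Kud} S. Kudla, \emph{Integrals of Borcherds forms}, Compositio Math. 137 (2003).

\bibitem[Muk]{Muk} S. Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions 15 (2002).

\bibitem[Nik]{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[RS]{RS} F. Russo, G. Staglian\`o, \emph{Some rational cubic fourfolds containing a plane and their associated K3 surfaces}, arXiv:2611.40083.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

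\bibitem[TVA]{TVA} S. Tanimoto, A. V\'arilly-Alvarado, \emph{Kodaira dimension of moduli of special cubic fourfolds}, J. Reine Angew. Math. 752 (2019).

\bibitem[Voi]{Voi} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\p^5$}, Invent. Math. 86 (1986).

\bibitem[YY]{YY} S. Yang, X. Yu, \emph{On lattice polarizable cubic fourfolds}, arXiv:2103.09132.

\end{thebibliography}

\end{document}
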